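# Uniqueness results for non-convex Hamilton–Jacobi equations under a bracket condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Differential games in which both players have unbounded controls lead to Isaacs equations whose Hamiltonians are superlinear in the gradient and neither convex nor concave. We prove existence and uniqueness of viscosity solutions growing like $O(1+|x|^p)$ for such degenerate parabolic equations, provided a bracket of the Hamiltonian with some vector field is positive. The result is global in time for data of subcritical growth, and it covers solutions which develop jumps. For asymptotically constant quadratic Hamiltonians, the condition holds if and only if no measure is trapped by the null characteristics. This gives uniqueness for every nondegenerate Hamiltonian of this kind in the plane, and for Lorentzian ones with a time function in any dimension. An example with smooth data shows that uniqueness fails in general.

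## 1. Introduction

In [6, 7], Da Lio and Ley obtained comparison results for unbounded viscosity solutions of degenerate parabolic equations such as
$$
\begin{cases}
u_t-\operatorname{Trace}\big(\sigma\sigma^T(x,t)D^2u\big)+H(x,t,Du)=0&\text{in }\mathbb R^N\times(0,T),\\
u(x,0)=\psi(x)&\text{in }\mathbb R^N.
\end{cases}\tag{1.1}
$$
There the solutions grow at most like $|x|^p$, and $H$ grows at most like $|Du|^m$, where $m=p/(p-1)$. The derivative $D_xH$ may also have size $|Du|^m$, so the usual structure condition of [5] fails. Their proofs compare $\mu u$, for $\mu<1$, with a supersolution, and they need the superlinear part of $H$ to be convex.

The case of a game with two unbounded control sets is left open in [7]. Two models are singled out there. The first is the quadratic Hamiltonian
$$
H(x,t,q)=\langle A(x,t)q,q\rangle+\langle b(x,t),q\rangle-\ell(x,t)\tag{1.2}
$$
with $A$ indefinite. It arises in $H_\infty$ and risk-sensitive control, since
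$$
\sup_\alpha\Big\{\langle G_1\alpha,q\rangle-\tfrac{|\alpha|^2}{4}\Big\}+\inf_\beta\Big\{\langle G_2\beta,q\rangle+\tfrac{|\beta|^2}{4}\Big\}=\langle (G_1G_1^T-G_2G_2^T)q,q\rangle .
$$
The second is $H=h(x,t)|q|^2$, where $h$ changes sign.

In the present work we remove convexity by deforming the subsolution in space as well as in amplitude. Let $V$ be a vector field and $\lambda$ a function. Formally, replacing $u$ by $(1-s\lambda)\,u(x+sV,t)$ improves the subsolution inequality, to leading order, by $s$ times
$$
\mathcal B_{V,\lambda}H=\langle D_xH,V\rangle-\langle D_qH,DV^Tq\rangle+\lambda\big(\langle q,D_qH\rangle-H\big).\tag{1.3}
$$
The first two terms form the Poisson bracket of $\langle V,q\rangle$ with $H$. Our assumption is that (1.3) is at least of order $|q|^m$ for some pair $(V,\lambda)$. The dilation used in the convex case is the pair $V=0$, $\lambda=1$.

Section 2 is devoted to the comparison result under this assumption, Theorem 2.1. The diffusion may degenerate, and the sub- and supersolution are only semicontinuous. The main difficulty is that the deformation changes the diffusion, so the two points in the doubling of variables cannot be brought together. We keep $y-x$ in a small ball centered at $sV(x,t)$, and let the bracket pay for the second order error. When $V\ne0$ the solution may develop jumps from smooth data. It is nevertheless unique.

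In Section 3 we decide when the assumption holds for (1.2), if $A$ tends to an invertible matrix at infinity. The only obstruction is a finite measure trapped by the null characteristics (Theorem 3.1). There is no such measure if $N=2$ and $A$ is invertible, nor if $A$ is Lorentzian with a time function (Theorem 3.2). Neither case requires $A$ to be close to a constant matrix.

Section 4 shows that some assumption is needed: the equation $u_t+(1-t)x\,u_x^2=0$ has several solutions with the same smooth initial condition.

Let us compare with earlier non-convex results. A Hamiltonian which is convex in one region and concave in another is treated in [6, Section 4] and by Koike and Ley [13], under degeneracy conditions where the two regions meet. Minima of convex coercive Hamiltonians are also covered in [13]. Qiu and Yong [15] study first order games with two unbounded controls, under conditions relating the growth rates of the data. Kobylanski [12] considers bounded solutions of equations in which the quadratic term depends on $\sigma^TDu$. For unbounded solutions of the corresponding backward stochastic equations, see Briand and Richou [4] and Fan, Hu and Tang [8]. To our knowledge, no global comparison result was available for (1.2) with a variable indefinite $A$ and a degenerate diffusion, outside such special structures.

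Several ingredients are borrowed. Reducing the problem to one extremal inequality is the scheme of [6, 7]. Soner [16] moved subsolutions along a vector field to handle state constraints, and exact symmetries are used in [2, 3] to exclude fattening. Positive Poisson brackets are classical for linear equations, in Hörmander's pseudoconvexity [10] and in the escape functions of [14]. The duality argument of Section 3 is in the spirit of Sullivan [17].

Our condition is sufficient, and we do not claim that it is necessary for each individual equation. We require more regularity of the data than [7] does in the convex case. For data of critical growth, the result holds for a short time only.

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $u^*,u_*$ for the upper and lower semicontinuous envelopes of $u$. Throughout, $p>1$ and $m=p/(p-1)$, so that $m(p-1)=p$ and $p(m-1)=m$. For viscosity solutions we refer to [1, 5]. Subsolutions satisfy $u(\cdot,0)\le\psi$ and supersolutions satisfy $v(\cdot,0)\ge\psi$. A solution is a locally bounded $u$ such that $u^*$ is a subsolution and $u_*$ is a supersolution.

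## 2. Equations with a positive bracket

We fix constants $C_0,\nu>0$ and a continuous function $\omega:\mathbb R^N\to[0,C_0]$. The data are called *subcritical* if $\omega(x)\to0$ as $|x|\to\infty$. Inequalities involving derivatives of Lipschitz functions are required, for each $t\in[0,T]$, almost everywhere.

**(A)** (Assumptions on the data)

(i) The $N\times N$ matrix $\sigma$ is continuous and locally Lipschitz in $x$, with $|\sigma|\le\omega\langle x\rangle$ and $|D_x\sigma|\le\omega$.

(ii) $H$ is continuous and locally Lipschitz in $(x,q)$. With $R(x,q)=|q|^m+\omega(x)\langle x\rangle^p$,
$$|H|+\langle x\rangle|D_xH|\le C_0R,\qquad |D_qH|\le C_0R^{1/p}.$$

(iii) $\psi$ is a uniform limit of locally Lipschitz functions $\psi_j$ such that $|D\psi_j|\le K_j+\omega\langle x\rangle^{p-1}$ for some constants $K_j$.

**(B)** (Bracket condition) There exist $C^2$ functions $V(x,t)\in\mathbb R^N$ and $\lambda(x,t)\in\mathbb R$ such that
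$$
|D^kV|\le C_0\langle x\rangle^{1-k},\quad |D^k\lambda|\le C_0\langle x\rangle^{-k}\quad(k=0,1,2),\qquad |V_t|\le\omega\langle x\rangle,\quad|\lambda_t|\le C_0,
$$
and
$$\mathcal B_{V,\lambda}H\ge\nu|q|^m-\omega(x)\langle x\rangle^p .$$

Every bounded uniformly continuous $\psi$ satisfies (A)(iii). The main result of this section is the following.

**Theorem 2.1.** *Assume (A)–(B). There is $T_0\in(0,T]$, depending only on $N,p,C_0,\nu,T$, with the following property. Let $u$ be an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution of (1.1) in $\mathbb R^N\times[0,T_0)$. Suppose that $u\le M\langle x\rangle^p$ and $v\ge-M\langle x\rangle^p$ for some $M$. Then:*

*(i) $u_*\le v$ and $u\le v^*$. In particular $u\le v$ if one of them is continuous.*

*(ii) For every $t<T_0$, $u(\cdot,t)\le v(\cdot,t)$ almost everywhere.*

*(iii) $u\le v$ at every point where $V$ vanishes.*

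*If the data are subcritical, one may take $T_0=T$.*

Before the proof, we state the corresponding existence result and give some examples.

**Theorem 2.2.** *Assume (A)–(B) and let $T_0$ be as above. Then (1.1) has a solution in $\mathbb R^N\times[0,T_0)$ with $|u|\le M\langle x\rangle^p$ for some $M$. Any two such solutions have the same upper and lower envelopes. For each $t$, the solution is continuous at $(x,t)$ for almost every $x$. It is also continuous at every zero of $V$.*

**Example 2.1** (A coefficient which changes sign). Let $H=h(x,t)|q|^m$, where $h$ and $D_xh$ are continuous and $|h|+\langle x\rangle|D_xh|$ is bounded. Suppose that $|h|$ is bounded away from zero for large $|x|$, and that
$$D_xh\ne0\quad\text{wherever }h=0.\tag{2.1}$$
Then (B) holds. Indeed,
$$
\mathcal B_{V,\lambda}H=\big(\langle D_xh,V\rangle+(m-1)\lambda h\big)|q|^m-mh|q|^{m-2}\langle DV q,q\rangle .
$$
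Choose a smooth compactly supported $V$ close to $D_xh$ on the compact set $\{h=0\}$. For small $\delta$, the bracket $\mathcal B_{V,0}H$ is at least a positive multiple of $|q|^m$ on $\{|h|\le\delta\}$. Then choose a smooth $\lambda$ with $\lambda h\ge0$ and $\lambda=\Lambda\operatorname{sign}h$ on $\{|h|\ge\delta\}$, with $\Lambda$ large. Condition (2.1) is the opposite of the degeneracy assumed in [6, 13].

**Example 2.2** (Two players acting in different directions). Write $x=(x',x'')$ and $q=(q',q'')$. Let $H=a_1(x,t)|q'|^m-a_2(x,t)|q''|^m$ with $a_1,a_2$ bounded. Taking $V=(-x',x'')$ and $\lambda=0$, we see that (B) holds as soon as $\inf\,(ma_i-|x||D_xa_i|)>0$ for $i=1,2$.

**Remark 2.1.** Suppose that
$$|b|\le\omega\langle x\rangle,\quad |D_xb|\le\omega,\quad|\ell|+\langle x\rangle|D_x\ell|\le\omega\langle x\rangle^p.\tag{2.2}$$
By Young's inequality, adding $\langle b,q\rangle-\ell$ to $H$ preserves (A)–(B), after changing the constants and multiplying $\omega$ by a constant.

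We turn to the proof of the comparison theorem. It rests on two lemmas, whose proofs are postponed.

**Lemma 2.1** (An extremal inequality). *Let $C_1\ge1$. There exist $\bar C,\bar c>0$, depending only on $C_1,p,T$, such that the following holds. Let $\rho=K+\kappa\langle x\rangle^p$ with $K,\kappa>0$, and let $T_0\le T$ satisfy $\kappa^{m-1}T_0\le\bar c$. Let $W$ be upper semicontinuous in $\mathbb R^N\times[0,T_0)$, with $W\le M\langle x\rangle^p$ for some $M$ and $W(\cdot,0)\le C_1\rho$. Suppose that*
$$
\varphi_t\le C_1\big(\langle x\rangle^2|D^2\varphi|+|D\varphi|^m+\rho\big)\tag{2.3}
$$
*whenever $\varphi\in C^2$ and $W-\varphi$ has a local maximum at a point where $t>0$ and $W>0$. Then $W\le\bar C\rho$.*

**Proof of Theorem 2.1.** If $|\psi-\psi_j|\le\eta$, then $u-\eta$ and $v+\eta$ are a sub- and a supersolution for the datum $\psi_j$. The conclusions pass to the limit $\eta\to0$. We may therefore assume that $\psi$ is one of the $\psi_j$.

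Below, $c$ denotes constants depending only on $N,p,C_0$, while $C$ may also depend on $\nu$ and $T$. Two numbers $\theta,\varepsilon\in(0,1)$, depending only on $N,p,C_0,\nu$, will be fixed in the proof of Lemma 2.2.

Choose $\kappa_1>C_0$ with $\varepsilon\kappa_1^{m-1}>C_0^2$. In general we take $\kappa=\kappa_1$. In the subcritical case, $\kappa$ may be any number in $(0,\kappa_1]$. Set
$$
\bar\omega(x)=\sup_{|y-x|\le\langle x\rangle/2}\omega(y),\qquad\rho_0=K+\kappa\langle x\rangle^p,\qquad\rho=K^m+\kappa\langle x\rangle^p .
$$
In both cases, if $K\ge1$ is large enough, then
$$
\bar\omega\langle x\rangle^p\le\rho_0,\qquad\bar\omega^2\langle x\rangle^m\le\varepsilon\rho_0^{m-1},\qquad|\psi|\le\rho_0,\qquad\langle x\rangle|D\psi|\le\rho_0 .\tag{2.4}
$$
We also have
$$
\rho_0\le\rho,\qquad \rho_0/\langle x\rangle+|D\rho|\le C\rho^{1/m}.\tag{2.5}
$$
The constants $c,C$ never depend on $K$, $M$, or the choice of $\kappa\le\kappa_1$.

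By (A), both $u$ and $-v$ satisfy the assumptions of Lemma 2.1 with the weight $\rho_0$ and $C_1=c$. Hence, if $\kappa^{m-1}T_0\le1/C$,
$$u\le C\rho_0,\qquad v\ge-C\rho_0 .\tag{2.6}$$

For $0<s\le\theta$, put $\mu=1-s\lambda$, $U=\mu u$ and $\Xi(\zeta)=(1-|\zeta|^2)^{-p}$. Define
$$
W(x,t)=\frac1s\sup_{|\zeta|<1}\Big\{U\big(x+sV(x,t)+s\theta\langle x\rangle\zeta,\,t\big)-v(x,t)-s\rho(x)\,\Xi(\zeta)\Big\}.
$$

**Lemma 2.2** (Linearization without convexity). *The function $W$ satisfies the assumptions of Lemma 2.1 with the weight $\rho$ and with a constant $C_1=C$ independent of $s$.*

We conclude that $W\le C\rho$, provided $\kappa^{m-1}T_0\le1/C$. In general this condition determines $T_0$. In the subcritical case it holds with $T_0=T$ when $\kappa$ is small. Taking $\zeta=0$ gives
$$
\big(1-s\lambda(y,t)\big)u(y,t)\le v(x,t)+Cs\rho(x),\qquad y=x+sV(x,t).\tag{2.7}
$$

Letting $s\to0$ with $x$ fixed yields $u_*\le v$, and also (iii). For small $s$, the map $x\mapsto x+sV(x,t)$ is a diffeomorphism of $\mathbb R^N$. Letting $s\to0$ with $y$ fixed then yields $u\le v^*$. Finally, these diffeomorphisms tend to the identity in $C^1_{loc}$. Thus $u(x+sV(x,t),t)\to u(x,t)$ locally in measure, and (ii) follows. $\square$

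**Proof of Lemma 2.1.** For some $c_p$ depending only on $p$,
$$\langle x\rangle^2|D^2\rho|\le c_p\rho,\qquad|D\rho|^m\le c_p\kappa^{m-1}\rho .$$
Put $L_0=C_1(c_p+1)$, $\bar C=(C_1+1)e^{L_0T}$ and $\bar c=(2^mc_pC_1\bar C^m)^{-1}$. The function
$$\Psi=(C_1+\kappa^{m-1}t/\bar c)\,e^{L_0t}\rho$$
satisfies $C_1\rho\le\Psi\le\bar C\rho$ for $t\le T_0$, and
$$
\Psi_t\ge C_1\big(\langle x\rangle^2|D^2\Psi|+2^m|D\Psi|^m+\rho\big).\tag{2.8}
$$

Let $\chi=\eta e^{Lt}\langle x\rangle^{p+1}$ with $\eta,L>0$. Suppose that $W-\Psi-\chi-\eta/(T_0-t)$ has a positive supremum. It is attained at a point where $t>0$, $W>0$ and $\chi\le M\langle x\rangle^p$. At this point, enlarging $c_p$ in the next two bounds if needed,
$$\langle x\rangle^2|D^2\chi|\le c_p\chi,\qquad|D\chi|^m\le c_p\frac{\chi^m}{\langle x\rangle^m}\le c_pM^{m-1}\chi .$$
Then (2.3) and (2.8) give $L\le c_pC_1(1+2^mM^{m-1})$. This is false for a large $L$ independent of $\eta$. Letting $\eta\to0$, we obtain $W\le\Psi$. $\square$

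**Proof of Lemma 2.2.** We take $\theta$ small enough that $1/2\le\mu\le2$ and that the points $y=x+sV+s\theta\langle x\rangle\zeta$ satisfy $|y-x|\le\langle x\rangle/2$. The weights $\langle\cdot\rangle,\rho_0,\rho$ are then comparable along the segment $[x,y]$. Since $m(p+1)\ge p+2$,
$$
\Xi\le c(1+|D\Xi|),\qquad\Xi+|D\Xi|+|D^2\Xi|\le c(1+|D\Xi|^m).\tag{2.9}
$$

*Step 1. Growth and initial values.* Since $\Xi$ blows up as $|\zeta|\to1$, the supremum defining $W$ is attained and $W$ is upper semicontinuous. Clearly $W\le M_s\langle x\rangle^p$ for some $M_s$. By (2.4), $\mu(y,0)\psi(y)-\psi(x)\le cs\rho(x)$, so $W(\cdot,0)\le c\rho$.

*Step 2. Viscosity inequalities.* Let $W-\varphi$ have a local maximum at $(x,t)$, with $t>0$ and $W(x,t)>0$. Let $y$ realize the supremum. Then $U(y,t)-v(x,t)-\Theta(x,y,t)$ has a local maximum at $(x,y,t)$, where
$$
\Theta=s\varphi(x,t)+s\rho(x)\Xi(\zeta),\qquad\zeta=\frac{y-x-sV(x,t)}{s\theta\langle x\rangle}.
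$$
As $U(y,t)>v(x,t)$, estimate (2.6) bounds $u=u(y,t)$ from both sides:
$$|u|\le C\rho_0(x).\tag{2.10}$$
Define
$$
q=D_y\Theta=\frac{\rho\,D\Xi}{\theta\langle x\rangle},\qquad q_0=-D_x\Theta,\qquad q_1=\frac{q+su\,D\lambda(y,t)}{\mu(y,t)} .
$$
Note that $\Theta_t=s\varphi_t-s\langle q,V_t\rangle$.

We apply the parabolic theorem on sums [5, Theorem 8.3]. For each $\delta>0$ it provides
$$(a_1,q,X)\in\overline{\mathcal P}^{2,+}U(y,t),\qquad(a_0,q_0,Y)\in\overline{\mathcal P}^{2,-}v(x,t),$$
such that $a_1-a_0=\Theta_t$ and, for all $\xi,\xi'$,
$$\langle X\xi',\xi'\rangle-\langle Y\xi,\xi\rangle\le D^2\Theta[\xi,\xi']+\delta(|\xi|^2+|\xi'|^2).$$
Here $D^2\Theta[\xi,\xi']$ is the second derivative of $\Theta$ along the line $r\mapsto(x+r\xi,y+r\xi')$.

The jet of $U$ gives a jet of $u=U/\mu$ whose gradient is $q_1$. Multiplying the subsolution inequality by $\mu=\mu(y,t)$, we get
$$
a_1-\operatorname{Trace}(\sigma\sigma^T(y,t)X)+\mu H(y,t,q_1)\le u\mu_t-2\langle\sigma\sigma^Tq_1,D\mu\rangle-u\operatorname{Trace}(\sigma\sigma^TD^2\mu).
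$$
We subtract the supersolution inequality and let $\delta\to0$. This gives
$$
s\varphi_t\le\mathcal T_2-\mathcal T_1+cs\big(|u|+\bar\omega\langle x\rangle(|q|+|q_1|)\big),\tag{2.11}
$$
where
$$
\mathcal T_1=\mu H(y,t,q_1)-H(x,t,q_0),\qquad\mathcal T_2=\sum_{i=1}^ND^2\Theta[\sigma(x,t)e_i,\sigma(y,t)e_i].
$$

*Step 3. Estimates of the gradients.* Put
$$S=\rho^{1/m}+|D\varphi|,\qquad E=c\theta|q|+CS,$$
where $c,C$ may be enlarged from line to line. Direct differentiation gives
$$
q_0=q+sDV(x,t)^Tq+s\theta\langle q,\zeta\rangle D\langle x\rangle-s\,\Xi\,D\rho-sD\varphi .
$$
We have $|D\Xi|=\theta\langle x\rangle|q|/\rho$ and $\langle x\rangle|D\rho|\le p\rho$. Together with (2.5) and (2.9), this gives $\Xi|D\rho|\le E$. By (2.5) and (2.10), $|uD\lambda|\le CS$.

Along $[x,y]$, the functions $\lambda$ and $DV$ vary by at most $cs$, and $V$ varies by at most $cs\langle x\rangle$. Recall that $s\le\theta$. It follows that, for all $x'\in[x,y]$ and $q'\in[q_0,q_1]$,
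$$
\begin{gathered}
|q'-q|\le E,\qquad|y-x-sV(x',t)|\le cs\theta\langle x\rangle,\\
\big|q_1-q_0-s\big(\lambda(x',t)q'-DV(x',t)^Tq'\big)\big|\le sE .
\end{gathered}\tag{2.12}
$$

*Step 4. Estimate of the $H$-terms.* Let $(x',q',\mu')$ run along the segment from $(x,q_0,1)$ to $(y,q_1,\mu)$. Then $\mathcal T_1$ is the integral over $[0,1]$ of
$$
J=-s\lambda(y,t)H+\mu'\big(\langle D_xH,y-x\rangle+\langle D_qH,q_1-q_0\rangle\big),
$$
where $H$ and its derivatives are evaluated at $(x',t,q')$. If $H$ is only Lipschitz, we use almost every small translate of the segment and pass to the limit in the resulting bound.

By (2.12) and (A)(ii), with $R=R(x',q')$,
$$J\ge s\,\mathcal B_{V,\lambda}H(x',t,q')-cs\big(\theta R+E\,R^{1/p}\big).$$
For small $\theta$, the first bound in (2.12) gives $|q'|\le2|q|+CS$ and $|q|\le2|q'|+CS$. Set $\nu_1=4^{-m}\nu$. Using (2.4) and (B), we find
$$R\le c|q|^m+CS^m,\qquad\mathcal B_{V,\lambda}H(x',t,q')\ge\nu_1|q|^m-CS^m .$$
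Therefore
$$J/s\ge(\nu_1-c\theta)|q|^m-C\big(S|q|^{m-1}+|q|S^{m-1}+S^m\big).$$
We now fix $\theta$ so that $c\theta\le\nu_1/4$. Young's inequality yields
$$\mathcal T_1\ge s\big(\tfrac12\nu_1|q|^m-CS^m\big).\tag{2.13}$$

*Step 5. Estimate of the second order terms.* Let $\xi=\sigma(x,t)e_i$ and $\xi'=\sigma(y,t)e_i$. By (A)(i),
$$|\xi|\le c\bar\omega\langle x\rangle,\qquad|\xi'-\xi|\le cs\bar\omega\langle x\rangle .$$
Denote by dots the derivatives along $(x+r\xi,y+r\xi')$ at $r=0$. The numerator $n=y-x-sV$ of $\zeta$ satisfies
$$|n|\le s\theta\langle x\rangle,\qquad|\dot n|\le cs\bar\omega\langle x\rangle,\qquad|\ddot n|\le cs\bar\omega^2\langle x\rangle .$$
Hence
$$|\dot\zeta|\le c\bar\omega/\theta,\quad|\ddot\zeta|\le c\bar\omega^2/\theta,\quad|\dot\rho|\le c\bar\omega\rho,\quad|\ddot\rho|\le c\bar\omega^2\rho .$$
By (2.9), the second derivative of $\rho\,\Xi(\zeta)$ is at most
$$
c\theta^{-2}\bar\omega^2\rho\,(1+|D\Xi|^m)\le C\rho+c\theta^{-2}\bar\omega^2\rho^{1-m}\langle x\rangle^m|q|^m\le C\rho+c\theta^{-2}\varepsilon|q|^m .
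$$
The last inequality uses (2.4). We fix $\varepsilon$ so small that, after summing over $i$,
$$\mathcal T_2\le s\big(C\langle x\rangle^2|D^2\varphi|+C\rho+\tfrac14\nu_1|q|^m\big).\tag{2.14}$$
The choices of $\theta$ and $\varepsilon$ involve only $\nu$ and constants of type $c$. They are therefore independent of $\kappa_1$, as required.

*Step 6. End of the proof.* By (2.4), $\bar\omega\langle x\rangle\le c\rho^{1/p}\le cS^{m-1}$. Using (2.10) and Young's inequality, we bound the last term of (2.11) by $s(\frac14\nu_1|q|^m+CS^m)$. When this bound, (2.13) and (2.14) are inserted in (2.11), the terms in $|q|^m$ cancel. What remains is (2.3). $\square$

We end this section with the existence result.

**Proof of Theorem 2.2.** Take $K$ so large that $|\psi|\le\rho_0$, and let $\Psi$ be the function in (2.8) for the weight $\rho_0$. Then $\Psi$ and $-\Psi$ are a classical super- and subsolution.

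For $x_0\in\mathbb R^N$ and $\eta>0$, set
$$\Gamma^\pm=\psi(x_0)\pm(\eta+\Lambda|x-x_0|^2+\Lambda't).$$
Choose $\Lambda$ so that $\Gamma^-\le\psi\le\Gamma^+$ in $B(x_0,1)$ and $\pm\Gamma^\pm>\Psi$ on its boundary. Then choose $\Lambda'$ so that $\Gamma^+$ and $\Gamma^-$ are a super- and a subsolution in this ball. Extend $\min(\Gamma^+,\Psi)$ and $\max(\Gamma^-,-\Psi)$ by $\Psi$ and $-\Psi$ outside the ball. Their infimum and supremum over $(x_0,\eta)$ are ordered barriers which attain $\psi$ continuously. Perron's method [11] gives a solution between them.

If $u,v$ are two solutions, Theorem 2.1(i) applied to $u^*$ and $v_*$ gives
$$u_*\le(u^*)_*\le v_*,\qquad u^*\le(v_*)^*\le v^* .$$
Exchanging $u$ and $v$ gives equality. The continuity statements follow from Theorem 2.1(ii)–(iii) applied to $u^*$ and $u_*$. $\square$

## 3. Quadratic Hamiltonians and trapped measures

In this section $p=m=2$ and $H_0=\langle A(x,t)q,q\rangle$.

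**(C)** (Assumption on $A$) The symmetric matrix $A$ and its derivative $D_xA$ are continuous on $\mathbb R^N\times[0,T]$. As $|x|\to\infty$, uniformly in $t$, we have $|x||D_xA|\to0$ and $A\to A_\infty$, where $A_\infty$ is a constant invertible matrix.

**Definition 3.1.** Fix $t$. A nonzero finite positive measure $\pi$ on $\mathbb R^N\times S^{N-1}$ is *trapped* if
$$\int\mathcal B_{V,\lambda}H_0(x,t,q)\,d\pi(x,q)=0\tag{3.1}$$
for all smooth compactly supported $V(x)$ and $\lambda(x)$. It is *trapped away from $x_0$* if (3.1) holds for all such pairs with $V(x_0)=0$.

Identity (3.1) extends to $V\in C^1$ with bounded derivative and to bounded continuous $\lambda$, with the same constraint at $x_0$ in the second case. To see this, multiply by a cutoff $\chi(x/L)$, mollify, and use dominated convergence.

Along the characteristics $\dot x=D_qH_0$, $\dot q=-D_xH_0$, one has $\frac{d}{dr}\langle V,q\rangle=-\mathcal B_{V,0}H_0$. So a periodic characteristic in $\{H_0=0,\ q\ne0\}$ carries a trapped measure. The same is true of a finite network of such arcs with momentum conserved at the vertices.

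**Theorem 3.1.** *Assume (C). Then $H_0$ satisfies (B) if and only if there is no trapped measure for any $t\in[0,T]$. In that case one may take $\omega$ compactly supported. If no measure is trapped away from $x_0$ for any $t$, one may also require $V(x_0,\cdot)=0$.*

**Theorem 3.2.** *Assume (C), and suppose that for each $t$ one of the following holds.*

*(a) $N=2$ and $A(x,t)$ is invertible for every $x$.*

*(b) $A(x,t)$ has $N-1$ positive eigenvalues and one negative eigenvalue for every $x$. Moreover there is a function $\tau\in C^2(\mathbb R^N)$, with $D\tau$ constant outside a compact set, such that $\sup_x\langle AD\tau,D\tau\rangle<0$.*

*Let $H$ be given by (1.2), with continuous $b,\ell$ satisfying (2.2), and assume (A)(i) and (A)(iii). Then Theorems 2.1 and 2.2 apply. If the data are subcritical, then $u\le v$ everywhere in $\mathbb R^N\times[0,T)$, and the unique solution is continuous.*

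For instance, $\tau=x_N$ is admissible in (b) when $\sup A_{NN}<0$. The opposite signature is reduced to (b) by changing $u$ into $-u$.

**Proof of Theorem 3.1.** If (B) holds, homogeneity in $q$ gives $\mathcal B_{V,\lambda}H_0\ge\nu|q|^2$. This is incompatible with (3.1).

Conversely, fix $t$ and suppose that no measure is trapped. Let $V_\infty=-A_\infty(x-x_0)$. By (C),
$$\mathcal B_{V_\infty,0}H_0\to2|A_\infty q|^2\quad\text{as }|x|\to\infty .$$
Hence the functions $\mathcal B_{V_\infty+V,\lambda}H_0$, with $V,\lambda$ smooth and compactly supported, form an affine subspace $\mathcal K$ of $C(\Sigma)$. Here $\Sigma$ is the compact space $(\mathbb R^N\cup\{\infty\})\times S^{N-1}$.

Suppose that $\mathcal K$ contains no strictly positive function. By the Hahn–Banach theorem, there is a probability measure $\pi$ on $\Sigma$ with $\int f\,d\pi\le0$ for all $f\in\mathcal K$. Since $\mathcal K$ is affine, $\pi$ satisfies (3.1). It is not concentrated at infinity, because $\int\mathcal B_{V_\infty,0}H_0\,d\pi\le0$. Its restriction to $\mathbb R^N\times S^{N-1}$ is therefore trapped, which is a contradiction.

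So for each $t$ some pair $(V_\infty+V,\lambda)$ has a positive bracket on $\Sigma$. By (C), the bracket stays positive for nearby times. It is linear in the pair and contains no time derivative. We can thus glue finitely many pairs by a partition of unity in $t$. The resulting field has a compactly supported time derivative, and (B) follows.

For the last assertion, repeat the argument using only fields with $V(x_0)=0$. $\square$

**Proof of Theorem 3.2.** We fix $t$ and $x_0$ and show that no measure $\pi$ is trapped away from $x_0$. The theorem then follows from Theorem 3.1, Remark 2.1 and the results of Section 2. In the subcritical case, $T_0=T$ for every choice of $x_0$, so Theorem 2.1(iii) applies at every point.

*Step 1. The Lorentzian case.* We use the classical energy multiplier; compare the conservation theorem in [9, Section 4.3]. Let $a=-\langle AD\tau,D\tau\rangle$ and
$$Q(x,q)=2\langle AD\tau,q\rangle^2+a\langle Aq,q\rangle .$$
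Write $q=rD\tau+q^\perp$ with $\langle AD\tau,q^\perp\rangle=0$. Then $Q=a^2r^2+a\langle Aq^\perp,q^\perp\rangle$, which is positive definite by the assumption on the signature. The same holds in the limit $|x|\to\infty$. Hence $Q\ge c_0|q|^2$ for some $c_0>0$.

Take $V=-g(\tau)AD\tau$ and $\lambda=a\,g'(\tau)$, with $g$ increasing. Then
$$\mathcal B_{V,\lambda}H_0\ge g'(\tau)\,Q-C\big(|D_xA|+|D^2\tau|\big)|g(\tau)|\,|q|^2 .$$
Since $|\tau|\le C\langle x\rangle$, assumption (C) gives
$$C(|D_xA|+|D^2\tau|)\le\gamma(\tau(x))$$
for a continuous function $\gamma$ with $r\gamma(r)\to0$ as $|r|\to\infty$. Let $g$ solve
$$c_0g'=1+\gamma|g|,\qquad g(\tau(x_0))=0 .$$
For large $|r|$ we have $\gamma\le c_0/(2|r|)$. Thus $|g(r)|\le C\langle r\rangle$ and $g'$ is bounded. The pair $(V,\lambda)$ is then allowed in (3.1), $V(x_0)=0$, and $\mathcal B_{V,\lambda}H_0\ge|q|^2$. This forces $\pi=0$.

*Step 2. The planar case: factorization.* If $A$ is definite, take $V=0$ and $\lambda=1$ in (3.1). Otherwise $A$ has simple eigenvalues $a_+>0>-a_-$. Since the plane is simply connected, it has $C^1$ unit eigenvector fields $e_\pm$. Put
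$$X=\sqrt{a_+}\,e_++\sqrt{a_-}\,e_-,\qquad Y=\sqrt{a_+}\,e_+-\sqrt{a_-}\,e_- .$$
Then $H_0=\langle X,q\rangle\langle Y,q\rangle$. The fields $X,Y$ are independent at each point and have independent limits at infinity. Moreover $|x|(|DX|+|DY|)\to0$. Write the Lie bracket as $[X,Y]=k_1X+k_2Y$, so that $|x||k_1|\to0$.

For $\alpha\in C_c^1$, with $X\alpha$ denoting the derivative of $\alpha$ along $X$,
$$\mathcal B_{\alpha X,0}H_0=(k_1\alpha-Y\alpha)\langle X,q\rangle^2+(k_2\alpha-X\alpha)H_0 .$$
The last term is removed by choosing $\lambda=X\alpha-k_2\alpha$. Let $\pi_1$ be the $x$-marginal of $\langle X,q\rangle^2\pi$. We obtain
$$\int(Y\alpha-k_1\alpha)\,d\pi_1=0\qquad\text{for all }\alpha\in C^1_c\text{ with }\alpha(x_0)=0.\tag{3.2}$$

*Step 3. The planar case: escape of orbits.* Let $\Phi_r$ be the flow of $Y$. Since $Y$ has no zero, the Poincaré–Bendixson theorem shows that every half-orbit is unbounded. Outside a large disc,
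$$\frac{d^2}{dr^2}|\Phi_r|^2=2|Y|^2+2\langle\Phi_r,DY\,Y\rangle\ge c_0>0 .$$
Every half-orbit reaches this region with $|\Phi_r|$ strictly increasing, and from then on it escapes at least linearly. This holds uniformly for nearby starting points.

Let $z\ne x_0$. One of the two half-orbits of $z$ avoids $x_0$. Reversing $r$ if necessary, we assume it is the forward one. Then a small closed disc $D$ around $z$ has the following properties:

- $x_0\notin\Phi_r(D)$ for all $r\ge0$;
- for some $r_0>0$ and all $r\ge r_0$, we have $\Phi_r(D)\cap D=\emptyset$ and $|k_1|\le1/(2r)$ on $\Phi_r(D)$.

Let $\alpha\ge0$ be smooth and supported in $D$, and put $I(r)=\int\alpha\circ\Phi_{-r}\,d\pi_1$. By (3.2),
$$I'(r)=-\int k_1\,\alpha\circ\Phi_{-r}\,d\pi_1 .$$
Gronwall's lemma gives $I(r)\ge c_1I(0)\,r^{-1/2}$ for $r\ge r_0$, with $c_1>0$. On the other hand, the sets $\Phi_{jr_0}(D)$ are pairwise disjoint, so $\sum_jI(jr_0)<\infty$. Hence $I(0)=0$.

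Thus $\pi_1$ is concentrated at $x_0$. Taking $\alpha(x_0)=0$ and $Y\alpha(x_0)=1$ in (3.2) gives $\pi_1=0$. Exchanging $X$ and $Y$, we also get $\langle Y,q\rangle^2\pi=0$. Since $X,Y$ are independent, $\pi=0$. $\square$

## 4. Failure of uniqueness without the bracket condition

We return to the model
$$u_t+h(x,t)\,u_x^2=0\quad\text{in }\mathbb R\times(0,2).\tag{4.1}$$
Let $h$ be smooth and bounded, with $h=(1-t)x$ for $|x|\le1$. On this interval, (2.1) fails only at time $t=1$. Let $\psi$ be smooth and odd, with $|\psi|\le1$ and $\psi=1$ for $x\le-1/4$.

**Theorem 4.1.** *Equation (4.1) has two bounded solutions $u_1,u_2$ with initial datum $\psi$ such that $u_1\ge1/4$ and $u_2\le-1/4$ on a nonempty open set.*

**Proof.** Put $\alpha(t)=t-t^2/2$ and $\beta(t)=(t-1)^2/2$. Define
$$
\underline u(x,t)=
\begin{cases}
\max\big\{-1,\ 1-(\tfrac12-\sqrt{-x}\,)_+^2/\alpha(t)\big\}&\text{if }0<t\le1,\ x\le0,\\
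-1&\text{if }0<t\le1,\ x>0,\\
\max\big\{-1,\ \tfrac12-x_+/\beta(t)\big\}&\text{if }1<t<2.
\end{cases}
$$
At $t=0$, let $\underline u=1$ for $x\le-1/4$ and $\underline u=-1$ elsewhere. Since $\underline u(x,1)\ge1/2$ for $x\le0$, this function is upper semicontinuous. Also $\underline u(\cdot,0)\le\psi$.

We check that $\underline u$ is a subsolution. For $x\ne0$ and $t\ne1$, it is locally a maximum of $C^1$ solutions, by direct substitution. Three cases remain.

- At $x=0$ with $t\le1$, either $\underline u=-1$ nearby, or $\underline u$ rises to the left like $\sqrt{-x}$. In the second case no test function touches it from above.
- At $x=0$ with $t>1$, both $h$ and the time derivative of any test function vanish.
- At $t=1$ with $x\ne0$, the left time derivative of $\underline u$ is zero, so any test function has $\varphi_t\le0$. Moreover $h\varphi_x^2=0$ there.

Since $h$ is odd in $x$ wherever $\underline u$ depends on $x$, the function $\overline u(x,t)=-\underline u(-x,t)$ is a supersolution. It satisfies $\overline u(\cdot,0)\ge\psi$.

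Let $L>\sup|h|\psi'^2$. Then $\psi+Lt$ and $\psi-Lt$ are a strict classical super- and subsolution. Using them as test functions in $\{|x|\le1\}$ gives $\underline u\le\psi+Lt$ and $\overline u\ge\psi-Lt$; outside this set these inequalities are obvious. Perron's method provides solutions with
$$
\max(\underline u,\psi-Lt)\le u_1\le\psi+Lt,\qquad\psi-Lt\le u_2\le\min(\overline u,\psi+Lt).
$$
On $\{1<t<2,\ |x|<\beta(t)/4\}$ we have $\underline u\ge1/4$ and $\overline u\le-1/4$. $\square$

**Remark 4.1** (The condition at infinity is needed). For $\epsilon>0$, the functions $u_i(x_1,t)/\epsilon$ are two solutions, with the same datum, of
$$u_t+u_{x_1}u_{x_2}+\epsilon\,h(x_1,t)\,u_{x_1}^2=0\quad\text{in }\mathbb R^2\times(0,2).$$
Here $\det A=-1/4$, and $A$ is as close as we like to a constant matrix. So (C) cannot be dropped from Theorem 3.2(a).

**Remark 4.2** (Jumps do occur). Take $h$ as in Example 2.1, with $m=2$ and $h=x$ for $|x|\le1$. The first two lines of the definition of $\underline u$, with $\alpha(t)=t$, give a subsolution for all $t>0$. Define $\overline u$ as before. For $t>1/4$,
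$$\underline u(0,t)=1-\frac1{4t}>0>\overline u(0,t).$$
So the inequality $u\le v$ in Theorem 2.1 can fail on a null set. The unique solution given by Theorem 2.2 is then discontinuous at $x=0$ for $t>1/4$, although all the data can be smooth.
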